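\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{Explicit upper bound for the generalized repetition threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a\ge 2$ and $l\ge 1$ be integers. The generalized repetition
threshold $R(a,l)$ of Ilie, Ochem and Shallit tells which fractional
powers with period at least $l$ can be avoided by an infinite sequence
over $a$ letters. Using Kolmogorov complexity and the Lov\'asz local
lemma, Rumyantsev showed that
$1+\frac{1}{al}\le R(a,l)\le 1+\frac{c}{al}$ for some constant~$c$.

We give a one-page elementary proof of this theorem. The sequence is
defined by an explicit formula, and the constant is $c=70$.
\end{abstract}

\section{Introduction}

Let $x$ be a string of length $p$, and let $r>1$ be such that $rp$ is an
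integer. The first $rp$ letters of $xxx\ldots$ form the \emph{fractional
power} $x^r$; we call $p$ its \emph{period} and $r$ its \emph{exponent}.

How small can one keep the exponents in an infinite sequence, if short
periods are ignored? Following Ilie, Ochem and Shallit~\cite{ios}, let
$R(a,l)$ be the infimum of all $\alpha>1$ for which some infinite sequence
over $a$ letters has no factor (substring) that is a fractional power with
period at least $l$ and exponent at least~$\alpha$.

The lower bound, which we recall from~\cite{rumyantsev}, is immediate. In
any such sequence some letter occurs at two of the $a+1$ positions
$0,l,\ldots,al$. The distance $p$ between these occurrences is between $l$
and $al$, and the factor that goes from one to the other has period $p$
and exponent $1+1/p$. Hence
\begin{equation}\label{lower}
R(a,l)\ge 1+\frac{1}{al}.
\end{equation}

Fiorenzi, Ochem and Vaslet~\cite{fov} improved on~\eqref{lower} and
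obtained, for fixed~$a$, an upper bound of the form $1+O((\log l)/l)$.
Rumyantsev~\cite{rumyantsev} proved that \eqref{lower} has the right order
in both parameters:
\[
R(a,l)\le 1+\frac{c}{al}
\]
with an unspecified absolute constant~$c$. His argument, the only one we
know of, starts with a sequence whose subsequences have high Kolmogorov
complexity; it exists by the Lov\'asz local lemma. The bits of this
sequence are copied according to a hierarchical pattern, and repetitions
are excluded by complexity estimates that depend on their length and
position.

We show that no randomness is needed: a fixed marker and a four-bit
counter, repeated at every scale, do the same job. The proof relies on no
outside results and gives $c=70$ for all $a\ge 2$ and $l\ge 1$.

\section{Mismatches and colors}

Positions in a sequence $\omega=\omega_0\omega_1\ldots$ are nonnegative
integers. Call a position $n$ a \emph{$p$-mismatch} if
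$\omega_n\ne\omega_{n+p}$. If a fractional power with period $p$ and
exponent $r$ occurs in $\omega$, then none of its first $(r-1)p$ positions
is a $p$-mismatch. So our task is to make mismatches frequent.

For a bounded range of $p$ this can be done by coloring intervals of
length~$l$ cyclically in $h$ colors. Put
\[
\col_h(n)=\lfloor n/l\rfloor\bmod h.
\]

\begin{lemma}\label{colors}
If $l\le p\le(h-1)l$, then $\col_h(n)\ne\col_h(n+p)$ for all~$n$.
\end{lemma}

\begin{proof}
We have $1\le\lfloor(n+p)/l\rfloor-\lfloor n/l\rfloor\le h-1$.
\end{proof}

\section{Binary upper bound}

We begin with two letters, where the whole difficulty lies.

\begin{theorem}\label{binary}
For every $l\ge 1$ there is a binary sequence in which all fractional
powers with period at least $l$ have exponent less than $1+\frac{14}{l}$.
\end{theorem}

\begin{proof}
Let $\omega_0=0$, and define $\omega$ in blocks of $11$ bits: for
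$u=0,1,2,\ldots$ let
\begin{equation}\label{definition}
\omega_{11u}\,\omega_{11u+1}\ldots\omega_{11u+10}
\;=\;\omega_u\;\;\underbrace{0\,1\,1\,1\,1\,1}_{\text{marker}}\;\;
\underbrace{b_1\,b_2\,b_3\,b_4}_{\text{counter}},
\end{equation}
where $b_1b_2b_3b_4$ is the number $\col_{16}(11u)$ written in binary.
This determines $\omega$, since $u<11u$ for $u\ge 1$. For example, $l=1$
gives
\[
0\,011111\,0000\quad 0\,011111\,1011\quad 1\,011111\,0110\quad\ldots
\]

Fix $p\ge l$. Write $p=11^kq$, where $q\ge l$ is an integer and $k\ge 0$
is as large as possible. We claim that \emph{any $14$ consecutive
positions include a $q$-mismatch}.
\begin{itemize}
\item[1.] If $11$ does not divide $q$, we use the markers. We have
$q\equiv\pm e\pmod{11}$ for some $e\in\{1,\ldots,5\}$. Choose among the
given positions one with $n\equiv 1\pmod{11}$ if the sign is $+$, and with
$n\equiv 1+e\pmod{11}$ if the sign is~$-$. Then $n$ and $n+q$ have
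residues $1$ and $1+e$, in some order. By~\eqref{definition}, the first
residue always carries a~$0$ and the second a~$1$.

\item[2.] If $11$ divides $q$, we use the counters. Now $l\le q<11l$,
because $k$ is maximal. Any $14$ consecutive positions include the four
counter positions $11u+7,\ldots,11u+10$ of some block. These hold
$\col_{16}(11u)$, while the same positions shifted by $q$ hold
$\col_{16}(11u+q)$. The two numbers differ by Lemma~\ref{colors}, so one
of the four positions is a $q$-mismatch.
\end{itemize}

It remains to change the scale. By~\eqref{definition},
\[
\omega_{11^kn}=\omega_n\qquad\text{and}\qquad
\omega_{11^kn+p}=\omega_{11^k(n+q)}=\omega_{n+q},
\]
so $11^kn$ is a $p$-mismatch whenever $n$ is a $q$-mismatch. Any
$14\cdot 11^k$ consecutive positions include $11^kn$ for $14$ consecutive
values of $n$, and therefore include a $p$-mismatch. Thus a fractional
power in $\omega$ with period $p$ and exponent $r$ satisfies
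\[
(r-1)p<14\cdot 11^k=\frac{14p}{q}\le\frac{14p}{l},
\]
that is, $r<1+\frac{14}{l}$.
\end{proof}

\section{The general upper bound}

To gain the factor $a$ we spend the extra letters on colors, as
in~\cite{rumyantsev}.

\begin{theorem}
For all integers $a\ge 2$ and $l\ge 1$,
\[
1+\frac{1}{al}\le R(a,l)\le 1+\frac{70}{al}.
\]
\end{theorem}

\begin{proof}
The first inequality is~\eqref{lower}. For the second, let
$h=\lfloor a/2\rfloor$ and $L=\max(h-1,1)\cdot l$. Since
$a\le 2h+1\le 5\max(h-1,1)$, we have $L\ge al/5$. Take the sequence
$\omega$ given by Theorem~\ref{binary} with $L$ in place of $l$, and put
\[
\nu_n=\bigl(\omega_n,\ \lfloor n/l\rfloor\bmod h\bigr).
\]
The sequence $\nu$ uses at most $2h\le a$ letters.

Consider a fractional power in $\nu$ with period $p\ge l$ and exponent
$r>1$. It contains two equal letters at distance $p$, so $p>(h-1)l$ by
Lemma~\ref{colors}, and hence $p\ge L$. Its first components form a
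fractional power in $\omega$ with the same period and exponent. Therefore
$r<1+\frac{14}{L}\le 1+\frac{70}{al}$.
\end{proof}

\section{Acknowledgements}

The lower bound and the passage from two letters to $a$ letters by colored
intervals are taken from Rumyantsev~\cite{rumyantsev}. His construction
also ranks positions by divisibility by powers of a fixed integer, as the
rule $\omega_{11u}=\omega_u$ does here. Filling the gaps of a periodic
pattern recursively is the Toeplitz construction of Jacobs and
Keane~\cite{jk}; Prodinger and Urbanek~\cite{pu} applied it to the
avoidance of long squares. Aligning a repetition with the blocks and then
passing to a smaller scale is a method that goes back to Thue~\cite{thue}.
What we add is the sequence~\eqref{definition}, whose markers and counters
replace the complexity arguments.

\begin{thebibliography}{9}

\bibitem{thue}
Axel Thue, \"Uber die gegenseitige Lage gleicher Teile gewisser
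Zeichenreihen, \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.},
Christiania, \textbf{1} (1912), pp.~1--67.

\bibitem{jk}
Konrad Jacobs, Michael Keane, 0-1-sequences of Toeplitz type,
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, \textbf{13} (1969),
pp.~123--131.

\bibitem{pu}
Helmut Prodinger, Friedrich J.~Urbanek, Infinite 0-1-sequences without
long adjacent identical blocks, \emph{Discrete Mathematics}, \textbf{28}
(1979), pp.~277--289.

\bibitem{ios}
Lucian Ilie, Pascal Ochem, Jeffrey Shallit, A generalization of repetition
threshold, \emph{Theoretical Computer Science}, \textbf{345} (2005),
pp.~359--369.

\bibitem{fov}
Francesca Fiorenzi, Pascal Ochem, Elise Vaslet, Bounds for the generalized
repetition threshold, \emph{Theoretical Computer Science}, \textbf{412}
(2011), pp.~2955--2963.

\bibitem{rumyantsev}
Andrey Rumyantsev, Upper bound for the generalized repetition threshold,
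arXiv:1009.4454 (2010).

\end{thebibliography}
\end{document}
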